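\documentclass[11pt,a4paper]{report}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\ad}{\operatorname{ad}}
\newcommand{\gap}{\operatorname{gap}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fs}{\mathfrak s}
\newcommand{\fy}{\mathfrak y}
\newcommand{\cA}{\mathcal A}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\EE}{\mathbb E}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}

\title{The Complexity of Wilson Loops}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
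\maketitle

\chapter*{Abstract}

We determine which two-dimensional Yang--Mills theories with compact connected structure group are computationally tractable, and we prove lower bounds in every dimension.

In the plane, the Wilson loops of an Abelian theory are given by an elementary formula. We show that, for every non-Abelian group, estimating the real-time vacuum-to-vacuum probability in the presence of moving charges is BQP-complete. This answers, for these theories, a question of Jordan, Krovi, Lee and Preskill. The same problem is BQP-hard for the Kogut--Susskind Hamiltonian in every dimension and at every coupling.

In Euclidean signature, we show that it is \#P-hard to find the sign of the expectation of a single Wilson loop, or its absolute value within a constant factor. This too holds in every dimension and at every coupling, in particular for four-dimensional $SU(3)$ lattice gauge theory. It follows that Wilson loop expectations admit no formula without cancellations, unless the polynomial hierarchy collapses.

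\chapter*{Introduction}

The basic observables of a gauge theory with structure group $G$ are the Wilson loops $\chi(U_\ell)$, where $U_\ell\in G$ is the holonomy along a loop $\ell$ and $\chi$ is the character of a representation $V$. This work is concerned with the cost of computing their expectations. The group, the representation, the dimension and the coupling are fixed, and the loops are the input.

\subsection*{Position of the problem.}

Jordan, Krovi, Lee and Preskill \cite[Section 2.1]{JKLP} ask which quantum field theories lead to classically tractable problems, which features of a theory decide this, and whether integrability is one of them. Their test problem is the estimation of a vacuum-to-vacuum probability in the presence of external sources. Gauge theories are a natural case to examine, since quantum algorithms have been designed for them since \cite{BY}, in the belief that they are hard for classical computers.

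A related question arises in Euclidean signature. In two dimensions the Yang--Mills measure is explicit \cite{Dr,L1}, and Wilson loop expectations can be written as sums over surfaces \cite{PPSY} or over configurations of highest weights \cite{L2}. There are also sums over surfaces on lattices of any dimension \cite{CPS}. All these sums have terms of both signs. Park, Pfeffer, Sheffield and Yu \cite[Section 8]{PPSY} ask whether loops with many self-intersections can be computed, and they expect the number of terms in their formula to grow exponentially. One would like to know whether a better formula could remove this growth, or at least the signs.

\subsection*{Known hardness results.}

The problem of \cite{JKLP} is shown there to be BQP-complete for the $\phi^4$ theory in $1+1$ dimensions. The coupling decreases with the size of the instance, and the argument explicitly assumes that perturbation theory is reliable in the presence of time-dependent sources. De las Cuevas, D\"ur, Van den Nest and Martin-Delgado \cite{DDVM} obtain a BQP-complete problem from the partition function of a three-dimensional $\mathbb Z_2$ gauge theory, by encoding a circuit in inhomogeneous complex couplings.

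Topological theories are better understood. The Wilson loops of Chern--Simons theory at suitable levels are BQP-hard to approximate additively \cite{FLW,AA} and \#P-hard to approximate multiplicatively \cite{Ku}, and there is a dichotomy for quantum invariants of three-manifolds \cite{Ga}. We know of no corresponding result for the Wilson loops of Yang--Mills theory, in any dimension.

\subsection*{Results.}

We work with a class of representations which we call admissible. Every non-Abelian compact connected Lie group has one. If $G$ is simple or $G=U(N)$, all irreducible representations of dimension at least $2$ are admissible.

In real time, the problem of \cite{JKLP}, with Wilson lines as sources, is BQP-complete for the continuum theory in $1+1$ dimensions (Theorem \ref{plane}). For an Abelian group the amplitude is an explicit phase. Thus, although all these theories are exactly solvable, only the Abelian ones are classically tractable, unless BPP${}={}$BQP. For the Hamiltonian lattice theory the problem is BQP-hard in every dimension and at every coupling (Theorem \ref{KS}).

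In Euclidean signature, the sign and the order of magnitude of a single Wilson loop expectation are \#P-hard in every dimension, for every positive continuous plaquette weight and every Gibbs measure (Theorem \ref{euclid}). This excludes formulas without cancellations, unless the polynomial hierarchy collapses (Corollary \ref{positive}). In the plane, loops with only transverse double points are already hard (Corollary \ref{generic}).

These are worst-case statements. The Euclidean expectations that we construct may be exponentially small, so there is no conflict with additive estimation by Monte Carlo methods. In real time we claim membership in BQP only in two dimensions, since we do not address the preparation of the vacuum elsewhere.

\subsection*{From exchange operators to loops.}

In two dimensions, charges interact through quadratic Casimir operators. In Chapter 1 we show that these operators act universally on qubits made of four charges. For the defining representation of $SU(2)$ this is the universality of the exchange interaction \cite{KBLW}; see \cite{vM} for $SU(N)$. The coupling of singlet blocks at second order appears in \cite{PM}. Our argument treats all admissible representations at once.

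Chapter 2 is the core of the Euclidean result. We consider the tensors obtained by integrating words against the Haar measure, and we prove that any linear combination of them is approximated by a single one, up to a positive factor, with exponentially small error. The route from density to hardness is that of \cite{FLW,AAEL,Ku}. For $SU(2)$, the closest earlier result is the equivalence of postselected singlet--triplet measurements with PostBQP \cite{FHS}. To get the exponential rate we use coverings by contractions, as in \cite{BGGS}.

Chapters 3 and 4 pass to gauge theories. The edges of a straight line share no plaquette, so they are independent conditionally on the other edges. Conditioning of this kind underlies the perimeter bound of Simon and Yaffe \cite{SY}. It gives us almost uniform holonomies in Chapter 3. In Chapter 4 it shows that, at any coupling, a long string evolves for a short time as it would in two dimensions.

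\chapter{Exchange operators}

This chapter is algebraic. We encode a qubit in four charges and we describe the operations on such qubits that Casimir operators generate.

\section{Notations}

Let $G$ be a compact connected Lie group. Its Lie algebra $\fg$ carries an invariant scalar product, which we take to be rational on the weights. The Laplace operator $\Delta$ acts by $-c_\lambda$ on the matrix coefficients of an irreducible representation $\lambda$. All the Casimir numbers $c_\lambda$ belong to $\kappa^{-1}\mathbb Z$ for one integer $\kappa\geq1$. The kernel of $e^{t\Delta}$ is denoted by $p_t$.

\begin{definition}
An irreducible unitary representation of $G$ is admissible if there is a simple ideal $\fs$ of $\fg$ which acts non-trivially and whose orthogonal complement acts by scalars.
\end{definition}

The complexified adjoint action on a simple ideal is an example. We fix an admissible representation $(\rho,V)$, of dimension $D$ and character $\chi$. Our algorithms may use finitely many data depending on the theory.

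A \emph{register} is a finite set $R$ of \emph{strands}, half of them labelled $V$ and the others $V^*$. We write $V_R$ for the tensor product of these spaces and $I_R$ for its subspace of invariant vectors. A \emph{pairing} matches each strand with one of the opposite label. It determines a unit vector $\psi_R\in I_R$, the tensor product over the pairs of $D^{-1/2}\mathrm{Id}\in V\otimes V^*$.

For $S\subset R$, let $\rho_S$ be the action of $G$ on the strands of $S$ alone. Let $(X_a)$ be an orthonormal basis of $\fg$ adapted to $\fs\oplus\fs^\perp$. We define Hermitian operators by
$$J_k^a=i\,d\rho_{\{k\}}(X_a),\qquad \Omega_{kl}=\sum_aJ_k^aJ_l^a,\qquad C_S=\sum_{k,l\in S}\Omega_{kl}.$$
Thus $C_S\geq0$ is the Casimir operator of $\rho_S$. The projection $\Pi_S=\int_G\rho_S(g)\,dg$ on its kernel is a real polynomial in $C_S$. We use an orthonormal basis of $V$ in which the $\Omega_{kl}$ have algebraic entries. On $I_R$ we have $\sum_kJ_k^a=0$, hence
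\begin{equation}\label{gauss}
C_S=C_{R\setminus S}=-\sum_{k\in S,\;l\notin S}\Omega_{kl}.
\end{equation}

A superscript $\fs$ means that the sum over $a$ is restricted to $\fs$. By admissibility, $\Omega_{kl}-\Omega^\fs_{kl}$ is a real scalar and $\Omega^\fs_{kk}$ is a positive scalar. So the $\Omega_{kl}$, the $\Omega^\fs_{kl}$ and the $C_S$ span the same real space $\fa_R$ of operators on $I_R$, and this space contains the identity. Let $\fl_R$ be the real Lie algebra that it generates. It is stable under taking adjoints.

Given a pairing, let $A_R\in\fa_R$ be the sum of the $C_{\{k,l\}}$ over the pairs. Its kernel is the line spanned by $\psi_R$. The projection $P_R$ on this line is a real polynomial in $A_R$.

\section{Coupling of two registers}

Let $R$ and $R'$ be two registers. Inside $I_{R\sqcup R'}$, the kernel of $C_R=C_{R'}$ is $I_R\otimes I_{R'}$.

\begin{definition}
We denote by $\fm_{R,R'}$ the real Lie algebra formed by the restrictions to $I_R\otimes I_{R'}$ of the elements of $\fl_{R\sqcup R'}$ which commute with $C_R$.
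\end{definition}

Let $\gamma>0$ be the Casimir number of the adjoint action on $\fs$. If $A$ is Hermitian, the \emph{$\gamma$-component} of an operator $Y$ relative to $A$ is its spectral projection on $\ker(\ad A-\gamma)$. It is obtained by applying to $Y$ a real polynomial in $\ad A$.

\begin{proposition}\label{coupling}
The Lie algebra $\fm_{R,R'}$ contains $\fa_R\otimes\fa_{R'}$.
\end{proposition}

\begin{proof}
Take $k\in R$ and $k'\in R'$. For $u\in I_R$, the map $X\mapsto d\rho_{\{k\}}(X)u$ from $\fs$ to $V_R$ is equivariant. Hence $\Omega^\fs_{kk'}$ sends $I_R\otimes I_{R'}$ into $\ker(C_R-\gamma)$. Let $Y_{kk'}\in\fl_{R\sqcup R'}$ be the $\gamma$-component of $\Omega^\fs_{kk'}$ relative to $C_R$. On $I_R\otimes I_{R'}$ it coincides with $\Omega^\fs_{kk'}$, and its adjoint vanishes there because $C_R\geq0$.

The operator $[Y_{ll'}^*,Y_{kk'}]$ commutes with $C_R$. Its matrix element between two vectors $u\otimes u'$ and $v\otimes v'$ of $I_R\otimes I_{R'}$ is
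$$\sum_{X_a,X_b\in\fs}\langle J_l^au,J_k^bv\rangle\,\langle J_{l'}^au',J_{k'}^bv'\rangle.$$
Each factor defines an invariant bilinear form on the simple Lie algebra $\fs$. The first one is therefore $\delta_{ab}\langle u,\Omega^\fs_{lk}v\rangle/\dim\fs$, and similarly for the second. So the commutator restricts to $\Omega^\fs_{lk}\otimes\Omega^\fs_{l'k'}/\dim\fs$. These operators span $\fa_R\otimes\fa_{R'}$.
\end{proof}

\section{Encoded qubits}

Let $Q$ be a register with four strands, paired as $\{1,2\}$ and $\{3,4\}$. By \eqref{gauss}, the operator $A=C_{\{1,2\}}$ on $I_Q$ equals $A_Q/2$. As in the last proof, $\Omega^\fs_{13}\psi_Q$ belongs to $\ker(A-\gamma)$. This vector is not zero, since its squared norm is $D^{-2}\sum_{X_a,X_b\in\fs}(\tr d\rho(X_a)d\rho(X_b))^2$. Set
$$\ket0=\psi_Q,\qquad \ket1=\Omega^\fs_{13}\psi_Q/\|\Omega^\fs_{13}\psi_Q\|.$$
Let $E$ be the $\gamma$-component of $\Omega^\fs_{13}/\|\Omega^\fs_{13}\psi_Q\|$ relative to $A$. Then
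$$[A,E]=\gamma E,\qquad E\ket0=\ket1,\qquad E^*\ket0=0.$$

\begin{lemma}\label{ancilla}
Let $R$ be a register with a pairing. The real vector space $\fy_R=\{Y:E\otimes Y\in\fm_{Q,R}\}$ contains $1$ and $P_R$, and it is stable under $\ad\Omega$ for every $\Omega\in\fa_R$.
\end{lemma}

\begin{proof}
By Proposition \ref{coupling}, $\fm_{Q,R}$ contains $\Omega^\fs_{13}\otimes1$ and $A\otimes1$, hence $E\otimes1$. It also contains $1\otimes\Omega$, which gives the last assertion. If $Y$ commutes with $A_R$, then
$$[A\otimes A_R,E\otimes Y]=\gamma\,E\otimes A_RY.$$
So $\fy_R$ contains all real polynomials in $A_R$, and $P_R$ is one of them.
\end{proof}

\begin{proposition}\label{sl4}
The Lie algebra $\fm_{Q,Q}$ contains $\ket x\bra y$ for all distinct $x,y\in\{0,1\}^2$.
\end{proposition}

\begin{proof}
Write $P=\ket0\bra0$. By the lemma and by symmetry, $\fm_{Q,Q}$ contains $1\otimes E$, $E\otimes P$, $P\otimes E$ and their adjoints. So it contains $[1\otimes E^*,P\otimes E]=P\otimes B$, with $B=[E^*,E]$. Since $B$ commutes with $A$ and $\bra0B\ket0=1$, we have $BP=PB=P$. We also have $PE=0$. Therefore
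$$[E\otimes P,P\otimes B]=\ket{10}\bra{00},\qquad \big[1\otimes E,\ket{10}\bra{00}\big]=\ket{11}\bra{00}.$$
By symmetry we get $\ket{01}\bra{00}$. The other operators are obtained from these three by adjoints and commutators.
\end{proof}

We identify the span of $\ket{00},\ket{01},\ket{10},\ket{11}$ with $\mathbb C^4$, and we set $s_*=2\pi\kappa+1$.

\begin{corollary}\label{gates}
Let $U\in SU(4)$ have algebraic entries. There are subsets $S_1,\ldots,S_r$ of $Q\sqcup Q$ with the following property. Given $\varepsilon\in(0,1)$, one can compute in time polynomial in $1/\varepsilon$ rational numbers $s_j\in(0,s_*]$, with a common denominator $O(1/\varepsilon)$, such that
$$\|e^{-is_rC_{S_r}}\cdots e^{-is_1C_{S_1}}u-Uu\|\leq\varepsilon\|u\|\qquad\text{for all }u\in\mathbb C^4.$$
\end{corollary}

\begin{proof}
Let $\fk$ be the real Lie algebra generated by the $iC_S$ on $I_{Q\sqcup Q}$. The complex Lie algebra $\fk+i\fk$ contains $\fl_{Q\sqcup Q}$, and $\fk$ is its skew-Hermitian part. Hence $Y-Y^*$ and $i(Y+Y^*)$ lie in $\fk$ for every $Y\in\fl_{Q\sqcup Q}$. By Proposition \ref{sl4}, every element of $\mathfrak{su}(4)$ is induced by an element of $\fk$ which preserves $\mathbb C^4$.

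The one-parameter groups $e^{-isC_S}$ generate, by finite products, the connected Lie group with Lie algebra $\fk$. So a product of the stated form, with real $s_j$, induces exactly $U$. By periodicity we may take $s_j\in(0,2\pi\kappa]$. The product is a Lipschitz function of the $s_j$ and $r$ is fixed, so an exhaustive search on a grid with mesh of order $\varepsilon$ finds suitable values.
\end{proof}

\chapter{Haar integrals of words}

We now prove the Euclidean result in the case where the holonomies are independent and uniform. The next chapter reduces the general case to this one.

\section{Statement of the result}

For a word $w$ in finitely many letters and their inverses, let $W(w)$ be the expectation of $\chi(w)$ when the letters are independent Haar elements of $G$. For a Boolean circuit $F$ with one output, set $\gap(F)=\#\{F=1\}-\#\{F=0\}$.

\begin{theorem}\label{words}
Given $F$ and $\varepsilon\in(0,1)$, one can compute, in time polynomial in the size of $F$ and in $\log(1/\varepsilon)$, a word $w$ and a rational number $K>0$ such that
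$$|K^{-1}W(w)-\gap(F)|\leq\varepsilon.$$
\end{theorem}

\section{Networks}

\begin{definition}
Let $R$ be a register with $2n$ strands. A network on $R$ is a vector of the form
$$\EE\big[\chi(u_1)\cdots\chi(u_k)\;\rho(w_1)\otimes\cdots\otimes\rho(w_n)\big]\in V_R,$$
where the $u_j$ and $w_j$ are words in independent Haar elements, and $V_R$ is identified with $\mathrm{End}(V)^{\otimes n}$ by means of some pairing. Its size is $n+k$ plus the total length of the words.
\end{definition}

A network is always given by its words and its pairing. The tensor product of two networks is a network, as one sees by using disjoint alphabets. So is the contraction of a network along two strands of opposite labels: this either concatenates two of the $w_j$ or turns one of them into a trace. The complex conjugate of a network on $R$ is a network on the register $R^*$ with exchanged labels, obtained by inverting the words. Sizes are subadditive under these operations.

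We regard operators on $V_R$ as tensors on $R\sqcup R^*$. Composing them and applying them to vectors are then contractions. The projections $\Pi_S$ are networks. Conversely, by integrating each letter separately, we see that:
\begin{equation}\label{structure}
\parbox{0.8\textwidth}{every network is a contraction of a tensor product of identities of $V$ and of projections $\Pi_S\in\mathrm{End}(V_S)$, one for each letter.}
\end{equation}
Here $S$ has one strand for each occurrence of the letter or of its inverse. In particular, networks have algebraic entries.

A network on the empty register is a real number. Indeed, $G$ has an automorphism which inverts the elements of a maximal torus. It preserves the Haar measure, commutes with word maps and changes $\chi$ into $\overline\chi$. It follows that scalar products of networks are real.

Let $\cS_R$ be the real linear span of the networks on $R$; it is a Euclidean space. Let $\cK_R\subset\cS_R$ be the closure of the set of their positive multiples. We omit the index when the register is clear. Both families are stable under tensor products, contractions and conjugation.

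\section{Linear combinations of networks}

\begin{proposition}\label{linear}
For every register $R$, one has $\cK_R=\cS_R$.
\end{proposition}

The proof begins by recovering the operators of Chapter 1 from networks.

\begin{lemma}\label{heat}
For all $S\subset R$ and $s\geq0$, the operator $e^{-sC_S}$ on $V_R$ belongs to $\cK$.
\end{lemma}

\begin{proof}
The set $G_0=\{|\chi|=D\}$ is the closed subgroup on which $\rho$ is scalar. Its Lie algebra is $\fs^\perp$, so every element close to $G_0$ is of the form $g_0\exp\xi$, with $g_0\in G_0$ and $\xi\in\fs$ small. Let $\lambda$ be either $V$ or an irreducible component of $\rho_S$, and set $f_\lambda=1-|\chi_\lambda|^2/(\dim\lambda)^2$. The group $G_0$ acts by scalars in $\lambda$, and $\fs$ acts by traceless operators. Taylor's formula gives
$$f_\lambda(g_0\exp\xi)=\frac{c^\fs_\lambda}{\dim\fs}|\xi|^2+O(|\xi|^3).$$
Hence $f_\lambda/f_V$ is bounded outside $G_0$ and tends to $c_\lambda^\fs/c_V^\fs$ at $G_0$.

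Let $\nu_m$ be the probability measure proportional to $|\chi(g)|^{2m}dg$. When $m\to\infty$, both $\nu_m$ and $f_V\nu_m/\nu_m(f_V)$ concentrate on $G_0$, because $dg$ and $f_V\,dg$ have full support. So $\varepsilon_m=\nu_m(f_V)/c_V^\fs$ is positive and tends to $0$, and $\nu_m(f_\lambda)=\varepsilon_m(c^\fs_\lambda+o(1))$.

The operator $\iint\rho_S(ghg^{-1}h^{-1})\,dh\,\nu_m(dg)$ is a positive multiple of a network. By Schur's lemma it acts on the component $\lambda$ by $1-\nu_m(f_\lambda)$. Its power of order $\lfloor s/\varepsilon_m\rfloor$ therefore converges to $e^{-sC^\fs_S}$, which is a positive multiple of $e^{-sC_S}$.
\end{proof}

In what follows, an operator defined on a subspace is extended by zero on the orthogonal complement.

\begin{lemma}\label{group}
If $Y\in\fm_{R,R'}$, then $e^Y\in\cK$.
\end{lemma}

\begin{proof}
Consider the set of operators $Y$ on $I_{R\sqcup R'}$ such that $e^{sY}\in\cK$ for all $s\geq0$. By Trotter's formula it is a convex cone. It contains $\pm1$, since $\Pi_{R\sqcup R'}$ is a network, and it contains the $-C_S$ by Lemma \ref{heat}. The relation $\sum_{k,l}\Omega_{kl}=0$ shows that $\sum_{k<l}C_{\{k,l\}}$ is scalar on $I_{R\sqcup R'}$. So the cone also contains each $+C_{\{k,l\}}$, and hence all of $\fa_{R\sqcup R'}$.

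The largest linear subspace of this cone is a Lie algebra, because
$$e^{[X,Y]}=\lim_{m\to\infty}\big(e^{X/m}e^{Y/m}e^{-X/m}e^{-Y/m}\big)^{m^2}.$$
It thus contains $\fl_{R\sqcup R'}$. Composing with $\Pi_R$ gives the result.
\end{proof}

\begin{proof}[Proof of Proposition \ref{linear}]
We first show that $\fy_R\subset\cK$. By Proposition \ref{sl4} and Lemma \ref{group}, the vector $\exp(s\ket{10}\bra{00})\ket{00}=\ket{00}+s\ket{10}$ is in $\cK$. Contracting the second factor with $\bra0$, dividing by $s$ and letting $s\to\infty$, we get $\ket1\in\cK$. Now let $Y\in\fy_R$. Since $E^j\ket0\in\ker(A-j\gamma)$ is orthogonal to $\ket1$ for $j\neq1$,
$$Y=(\bra1\otimes1)\;e^{E\otimes Y}\;(\ket0\otimes1)\in\cK.$$

Next, let $\cA_R$ be the real span of the vectors $\Omega_1\cdots\Omega_k\psi_R$, with $k\geq0$ and $\Omega_j\in\fa_R$. Differentiating in Lemma \ref{heat} gives $\fa_R\subset\cS$, so these vectors have real scalar products. By Lemma \ref{ancilla}, $\fy_R\psi_R$ contains
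$$(\ad\Omega_1\cdots\ad\Omega_k\,P_R)\,\psi_R.$$
This vector is $\Omega_1\cdots\Omega_k\psi_R$ plus a real combination of similar vectors with fewer factors. By induction on $k$, we find $\cA_R\subset\fy_R\psi_R\subset\cK_R$.

The space $\cA_R$ does not depend on the pairing. Indeed, if $\psi'$ and $P'$ correspond to another pairing, then $\langle\psi',\psi_R\rangle$ is a power of $D$. So $\psi'$ is a positive multiple of $P'\psi_R$, which belongs to $\cA_R$.

Finally, consider finitely many networks on $R$. As a tensor, $\Pi_S\in\mathrm{End}(V_S)$ is a multiple of $\Pi_S\psi_{S\sqcup S^*}$. By \eqref{structure}, each of our networks is therefore obtained from a vector of $\cA_{\widetilde R}$, for some register $\widetilde R\supset R$, by contracting the strands of $\widetilde R\setminus R$ in pairs. After adding pairs which are contracted with themselves, and renaming strands, we may assume that $\widetilde R$ and the contraction are the same for all of them. Any real combination of the networks is then the contraction of one vector of $\cA_{\widetilde R}\subset\cK_{\widetilde R}$, so it belongs to $\cK_R$.
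\end{proof}

\section{Speed of approximation}

Proposition \ref{linear} gives no control on sizes. Applied to operators, however, it produces contractions which can be iterated.

\begin{proposition}\label{speed}
Let $v\in\cS_R$ be a fixed unit vector with algebraic entries. For every integer $q\geq1$ one can compute, in time polynomial in $q$, a network $T$ of size $O(q)$ such that
$$\big\|\,T/\|T\|-v\,\big\|\leq5(2/3)^q.$$
Moreover $|\log\|T\||=O(q)$, and $\|T\|$ can be computed with relative error $\varepsilon$ in time polynomial in $q$ and $\log(1/\varepsilon)$.
\end{proposition}

\begin{proof}
Let $B(r)$ be the closed ball of radius $r$ in the orthogonal complement of $v$ in $\cS_R$. Choose finitely many points $y_i\in B(1)$ such that every point of $B(1)$ is within $1/8$ of one of them. For each $i$, there is an endomorphism of $\cS_R$ which sends $v+x$ to $v+y_i+x/2$ for all $x\perp v$. Like every endomorphism of $\cS_R$, it is induced by a real combination of operators $\ket u\bra{u'}$, with $u$ and $u'$ networks. By Proposition \ref{linear} on $R\sqcup R^*$, it is a limit of positive multiples of networks.

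We can thus fix networks $T_i$, invertible on $\cS_R$, such that
$$T_i(v+x)=t_i(x)\,(v+f_i(x))\qquad\text{for }x\in B(3),$$
where $t_i>0$ and $f_i$ is as close as we wish to $x\mapsto y_i+x/2$ in the $C^1$ topology. We require that $f_i$ be a $2/3$-Lipschitz map of $B(3)$ into itself, and that $f_i(B(3/4))$ contain the ball of radius $1/4$ around $y_i$. We also fix a network $T_0$ which is a positive multiple of $v+x_*$, with $x_*\in B(1)$. These choices do not depend on $q$.

Start from $x_0=0$. Given $x_{k-1}\in B(1)$, find $i_k$ with $\|x_{k-1}-y_{i_k}\|\leq1/4$, and then $x_k\in B(1)$ with $\|f_{i_k}(x_k)-x_{k-1}\|\leq2^{-q}$. This only requires inverting a fixed algebraic matrix with $O(q)$ digits of precision. Set $T=T_{i_1}\cdots T_{i_q}T_0$. Then $T=t(v+x)$ with $t>0$ and $x=f_{i_1}\circ\cdots\circ f_{i_q}(x_*)$, and
$$\|x\|\leq(2/3)^q\|x_*-x_q\|+3\cdot2^{-q}\leq5(2/3)^q.$$
This proves the estimate. The $t_i$ are bounded above and below on $B(3)$, so $|\log t|=O(q)$. The norm of $T$ is obtained by multiplying $q$ fixed matrices.
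\end{proof}

\section{Encoding of a circuit}

\begin{proof}[Proof of Theorem \ref{words}]
We may assume that $F$ is made of copying gates and NAND gates. Attach a copy of $Q$ to each wire. Then $\gap(F)$ is the complete contraction of tensors $M_1,\ldots,M_m$ taken from the list
$$\ket0+\ket1,\quad \sum_x\ket{xx}\bra x,\quad \sum_{x,y}\ket{1-xy}\bra{x,y},\quad \bra1-\bra0,\quad \bra0+\bra1,$$
where $x,y\in\{0,1\}$. They stand respectively for an input, a copy, a NAND gate, the output and a discarded wire. These five tensors belong to $\cS$, have algebraic entries and have norm at most $2$.

Let $T^{(j)}$ be the network which Proposition \ref{speed} associates with $M_j/\|M_j\|$. The same contraction applied to the $T^{(j)}$ is a network on the empty register,
$$\Theta=\EE[\chi(u_1)\cdots\chi(u_k)],$$
of size $O(mq)$. No tensor is contracted with itself. By the Cauchy--Schwarz inequality, the contraction is therefore a multilinear form of norm at most $1$. With $K_0=\prod_j\|T^{(j)}\|/\|M_j\|$, we get
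$$|K_0^{-1}\Theta-\gap(F)|\leq5m2^m(2/3)^q,$$
which is at most $\varepsilon/2$ for some $q=O(m+\log(1/\varepsilon))$.

It remains to merge the traces. Take new letters $z_1,\ldots,z_k$ and set $w=\prod_jz_ju_jz_j^{-1}$. The identity $\int_G\chi(azbz^{-1})\,dz=\chi(a)\chi(b)/D$ gives $W(w)=D^{1-k}\Theta$. Since $|\gap(F)|\leq2^m$, any rational approximation $K$ of $D^{1-k}K_0$ with relative error $2^{-m-3}\varepsilon$ is suitable.
\end{proof}

\chapter{Euclidean Wilson loops}

In this chapter we realize any word as a loop in a lattice gauge theory. We then draw the consequences for exact formulas and for the continuous theory in the plane.

\section{Statement of the result}

Let $d\geq2$. Let $\varphi:G\to(0,\infty)$ be continuous, central and invariant by inversion. The usual choices are the Wilson weight $e^{\beta\,\mathrm{Re}\tr}$, with any real $\beta$, and the heat kernel $p_t$.

A Gibbs measure is a law $\mu$ of $G$-valued variables $U_e$, indexed by the edges of $\mathbb Z^d$, with the following property. Conditionally on the others, any finite set of these variables has a density proportional to $\prod\varphi(U_\Box)$, where the product runs over the plaquettes $\Box$ containing one of its edges. For a lattice loop $\ell$, given as a list of steps, set
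$$W_\mu(\ell)=\mathrm{Re}\int\chi(U_\ell)\,d\mu.$$
A task is \#P-hard if, with an oracle for it, one can count the satisfying assignments of a Boolean circuit in polynomial time.

\begin{theorem}\label{euclid}
For every $d\geq2$, every $\varphi$ and every Gibbs measure $\mu$, both of the following tasks are \#P-hard.
\begin{enumerate}
\item Given $\ell$ such that $W_\mu(\ell)\neq0$, find the sign of $W_\mu(\ell)$.
\item Given $\ell$, approximate $|W_\mu(\ell)|$ within a factor $b$, where $b\geq1$ is any fixed number.
\end{enumerate}
\end{theorem}

The loops used in the proof do not depend on the choice of $\mu$. The proof applies equally to a box or a torus large enough to contain them.

\section{From words to loops}

\begin{lemma}\label{transfer}
Given a word $w$ and $\varepsilon\in(0,1)$, one can compute, in time polynomial in the length of $w$ and in $\log(1/\varepsilon)$, a loop $\ell$ such that $|W_\mu(\ell)-W(w)|\leq\varepsilon$ for every Gibbs measure $\mu$.
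\end{lemma}

\begin{proof}
We work in the plane of the first two coordinates. For $j\geq0$, let $e_j$ be the edge from $(j,0)$ to $(j+1,0)$, and let $\lambda_j$ be the lasso
$$(0,0)\to(0,1)\to(j,1)\to(j,0)\to(j+1,0)\to(j+1,1)\to(0,1)\to(0,0).$$
It runs once through $e_j$ and uses no other $e_k$.

Suppose that $w$ involves $r$ letters, and let $m\geq1$. Condition on all edges other than $e_0,\ldots,e_{rm-1}$. No plaquette contains two of the $e_j$, so the $U_{e_j}$ become independent. Each has a density bounded below by $\delta=(\min\varphi/\max\varphi)^{2(d-1)}$. The $U_{\lambda_j}$ are translates of them, so they have the same two properties.

Thus each $U_{\lambda_j}$ can be sampled by using the Haar measure with probability $\delta$ and another law otherwise. A product of $m$ of them is uniform as soon as one factor is. Replace the $i$-th letter of $w$ by the concatenation of $\lambda_{(i-1)m},\ldots,\lambda_{im-1}$. The resulting loop $\ell$ satisfies
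$$|W_\mu(\ell)-W(w)|\leq2Dr(1-\delta)^m,$$
and it suffices to take $m$ of order $\log(2Dr/\varepsilon)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{euclid}]
We use the standard search argument, as in \cite{Aa}. Let $F$ have $n$ inputs and $g$ satisfying assignments. For $t\in[0,2^n]$ with $2t\in\mathbb Z$, there is a circuit of gap $4(g-t)$: one bit selects either $F$ with a dummy input, or a comparison on $n+1$ bits which rejects exactly $2t$ strings. Set $\eta=1/(4b^2)$. By Theorem \ref{words} and Lemma \ref{transfer}, we can compute in polynomial time a loop $\ell_t$ and a number $K_t>0$ such that
\begin{equation}\label{query}
|K_t^{-1}W_\mu(\ell_t)-(g-t)|\leq\eta/2.
\end{equation}
Only the bound $\eta$ is used below, so an additional error $\eta K_t/2$ on $W_\mu(\ell_t)$ would be harmless. Note that $|\log K_t|$ is polynomially bounded.

If $t\notin\mathbb Z$, then $W_\mu(\ell_t)$ is non-zero and has the sign of $g-t$. The first oracle therefore gives $g$ by bisection.

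For the second one, suppose that $g$ is known to lie in $[t,t+r]$, with $t$ and $r$ integers. Let $y$ be the answer of the oracle for $\ell_t$, divided by $K_t$. If $g=t$, then $y\leq1/(4b)$. Otherwise $y\geq3/(4b)$, and
$$y/(2b)\leq g-t\leq\min(2by,r).$$
This interval has length at most $(1-\eta)r$. So $g$ is found after $O(n)$ queries.
\end{proof}

\section{Two consequences}

Say that $W_\mu$ has a \emph{formula without cancellations} if, for every $\ell$ and every integer $k$,
$$\Big|\,|W_\mu(\ell)|-\sum_\sigma a(\ell,k,\sigma)\Big|\leq2^{-k}.$$
Here $\sigma$ ranges over binary strings of length polynomial in $k$ and in the length of $\ell$, and the $a(\ell,k,\sigma)$ are non-negative dyadic numbers computable in polynomial time. The strings may encode surfaces or configurations of representations, and there may be exponentially many of them.

\begin{corollary}\label{positive}
If $W_\mu$ has a formula without cancellations for some $d$, $\varphi$ and $\mu$, then the polynomial hierarchy collapses to its third level.
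\end{corollary}

\begin{proof}
Up to a power of $2$, the sum is a \#P function. By Stockmeyer's theorem \cite{St}, it can be approximated within a factor $2$ in randomized polynomial time with an NP oracle. Taking $2^{-k}\leq\eta K_t/2$ in the last proof, we get $\mathrm P^{\#\mathrm P}\subset\mathrm{BPP}^{\mathrm{NP}}$. The right-hand side lies in the third level of the hierarchy. The left-hand side contains the whole hierarchy, by Toda's theorem \cite{To}.
\end{proof}

We turn to the Yang--Mills measure on the plane, with coupling $z>0$ \cite{Dr,L1}. On any finite connected graph, the holonomies along the edges have density $\prod p_{za}(U)$. The product runs over the bounded faces, $a$ being the area of a face and $U$ the holonomy along its boundary. We shall also need the estimate
\begin{equation}\label{moments}
\int_G|g|^k\,p_t(g)\,dg=O(t^{k/2})\qquad(1\leq k\leq4),
\end{equation}
where $|g|$ is the bi-invariant distance from $g$ to the identity. The case $k=4$ is proved in \cite[Section 1.8]{L1}, and the others follow by H\"older's inequality.

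\begin{corollary}\label{generic}
For the Yang--Mills measure on the plane, the two tasks of Theorem \ref{euclid} are \#P-hard for closed polygons with rational vertices, written in binary, whose only self-intersections are transverse double points.
\end{corollary}

\begin{proof}
The restriction of the measure to $\mathbb Z^2$ is a Gibbs measure for $\varphi=p_z$. Take a lattice loop with $n$ steps and move its vertices, one at a time, by at most $\varepsilon\leq1$. Each move multiplies the holonomy, up to conjugation, by conjugates of the holonomies around two triangles of area $O(\varepsilon)$. By \eqref{moments} and the bi-invariance of the distance, the expectation changes in total by $O(n\sqrt\varepsilon)$. This is within the tolerance of \eqref{query} for some $\varepsilon$ with polynomially many digits.

To put the polygon in general position, each new vertex only has to avoid polynomially many lines. A suitable point is found in a grid of polynomial cardinality.
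\end{proof}

\chapter{Wilson loops in real time}

We first treat the continuous theory in two dimensions, where the gates of Corollary \ref{gates} are realized exactly. We then show that long strings reproduce them in any dimension.

\section{Two-dimensional theory}

A \emph{history} consists of a register $R$ with a pairing into $n$ pairs, and of continuous piecewise affine trajectories $x_k:[0,T]\to\mathbb R$, $k\in R$. Paired strands have the same position at time $0$ and at time $T$, so each pair draws a loop $\ell_j$. The break points are rational, with numerators and denominators written in unary.

By Gauss's law, the electric field at a point $x$ is the total charge of $S(x,t)=\{k:x_k(t)<x\}$. In view of \eqref{gauss}, the Hamiltonian on $I_R$ is
\begin{equation}\label{coulomb}
H(t)=\int_{\mathbb R}C_{S(x,t)}\,dx=-\sum_{k<l}|x_k(t)-x_l(t)|\,\Omega_{kl}.
\end{equation}
For $z\in\mathbb C$, set $Z(z)=\langle\psi_R,u(T)\rangle$, where $\dot u=-zH(t)u$ and $u(0)=\psi_R$. This is an entire function. The vacuum-to-vacuum amplitude is $Z=Z(i)$; other couplings amount to rescaling space. The following classical fact shows that $Z$ is the analytic continuation of a Wilson loop expectation.

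\begin{proposition}
For $z>0$, one has $Z(z)=D^{-n}\,\EE\prod_j\chi(U_{\ell_j})$ under the planar Yang--Mills measure with coupling $z$.
\end{proposition}

\begin{proof}
Cut time into slabs in which the order of the trajectories does not change. Draw a vertical line to their left and a horizontal segment at each cut. These lines form a tree, on which we may set the holonomy equal to $1$ by gauge invariance. Then $D^{-n}\prod_j\chi(U_{\ell_j})$ is the matrix element at $\psi_R$ of the product of the parallel transports through the slabs.

In one slab, let $h_1,\ldots,h_r$ be the holonomies along the distinct trajectories from left to right, and let $h_0=1$. The increments $g_i=h_{i-1}^{-1}h_i$ are independent, within a slab and between slabs. The density of $g_i$ is $p_{za_i}$, where $a_i$ is the area of the corresponding face. If $S_i$ is the set of strands to the right of this face, the transport through the slab is $\prod_i\rho_{S_i}(g_i)$. Its mean is $\prod_ie^{-za_iC_{S_i}}$. The $S_i$ are nested, so the $C_{S_i}$ commute, and this product is the evolution defined by $zH(t)$.
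\end{proof}

If $G$ is Abelian, the operators $\Omega_{kl}$ are scalars for all irreducible charges. Then $Z(z)=\exp(-z\int_0^TH(t)\,dt)$ is computable in polynomial time, in both signatures. The non-Abelian case is described by the next theorem.

\begin{theorem}\label{plane}
Let $V$ be admissible. Given a history such that $|Z|^2\geq2/3$ or $|Z|^2\leq1/3$, deciding which case holds is BQP-complete. This remains true if all charges move with speed less than $1$.
\end{theorem}

\begin{proof}
The right-hand side of \eqref{coulomb} is a sum of two-body terms on $2n$ systems of dimension $D$. The duration, the coefficients and their Lipschitz constants are polynomially bounded, and $\psi_R$ is a product of two-body states. A product formula \cite{Ll} gives a quantum circuit of polynomial size for the evolution. Undoing the preparation of $\psi_R$ and measuring, we estimate $|Z|^2$. So the problem is in BQP.

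For the converse, fix a finite universal set of gates in $SU(4)$ with algebraic entries. Given a circuit $U$ of such gates, it is BQP-hard to decide whether $|\bra{0\cdots0}U\ket{0\cdots0}|^2$ is at least $0.9$ or at most $0.1$. Take for $R$ one copy of $Q$ for each qubit, so that $\psi_R=\ket{0\cdots0}$. Apply Corollary \ref{gates} to each gate. Errors add up by unitarity, so we obtain in polynomial time sets $S_1,\ldots,S_m$ of at most eight strands, and numbers $s_j\in(0,s_*]$, such that
\begin{equation}\label{compiled}
\big|\langle\psi_R,e^{-is_mC_{S_m}}\cdots e^{-is_1C_{S_1}}\psi_R\rangle-\bra{0\cdots0}U\ket{0\cdots0}\big|\leq0.05.
\end{equation}

Fix an integer $T_0>2\sqrt{s_*}$. During the $j$-th time interval of length $T_0$, let the strands of $S_j$ move together away from the origin and back, at speed $4s_j/T_0^2<1$, while the others stay at the origin. They enclose a triangle of area $s_j$, so the evolution over this interval is $e^{-is_jC_{S_j}}$. Hence $Z$ is the first term of \eqref{compiled}. An error of at most $0.1$ on the amplitude turns the thresholds $0.9$ and $0.1$ into numbers above $2/3$ and below $1/3$ respectively.
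\end{proof}

\section{Hamiltonian lattice theory}

Let $d\geq2$, and let $v$ be a smooth real central function on $G$, invariant by inversion. Let $\Lambda$ be a box of $\mathbb Z^{d-1}$ centred at the origin. On functions of the variables $U_e$ attached to its edges, consider
$$H=-\sum_e\Delta_e+\sum_\Box v(U_\Box)-E_0,$$
where $E_0$ is chosen so that the bottom of the spectrum is $0$. Up to the unit of time, the Hamiltonian of Kogut and Susskind \cite{KoSu} at any coupling is of this form. The vacuum $\Psi$ is the unique positive normalized function with $H\Psi=0$.

In a lattice history, the strands of a paired register start at the origin, jump along prescribed lattice paths at finitely many times, and end at the origin. Let $\tau_1,\ldots,\tau_m$ be the waiting times. Let $\Gamma_0,\ldots,\Gamma_m$ be the operators of multiplication by the parallel transports in $V_R$ along the jumps. The amplitude is
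$$Z=\big\langle\Psi\otimes\psi_R,\;\Gamma_me^{-i\tau_mH}\Gamma_{m-1}\cdots e^{-i\tau_1H}\Gamma_0\,(\Psi\otimes\psi_R)\big\rangle.$$
It is $D^{-n}$ times the vacuum expectation of a time-ordered product of $n$ Wilson loops, in temporal gauge. The side of $\Lambda$ and the rational numbers $\tau_j$ are given in unary.

\begin{theorem}\label{KS}
Let $V$ be admissible. For every $d\geq2$ and every $v$, it is BQP-hard to decide whether a lattice history satisfies $|Z|^2\geq2/3$ or $|Z|^2\leq1/3$.
\end{theorem}

\section{Evolution of a long string}

Let $h=U_1\cdots U_L$ be the holonomy along a straight path of $L$ edges in $\Lambda$. Let $\pi$ be an irreducible unitary representation with Casimir number $c$, and let $u$ be a unit vector in it. We study the state $\Phi=\Psi\,\pi(h)u$. In this section, implied constants depend on $G$, $\pi$, $d$ and $v$, but not on $L$ or $\Lambda$.

\begin{proposition}\label{string}
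Uniformly for $s\in[0,s_*]$,
$$\|e^{-isH/L}\Phi-e^{-isc}\Phi\|=O(L^{-1/4}).$$
\end{proposition}

The mean energy of $\Phi$ can be computed exactly. By convexity, an upper bound on a single value of its Laplace transform will then force concentration.

\begin{lemma}\label{laplace}
One has $\langle\Phi,e^{-H/L}\Phi\rangle\leq e^{-c}+O(L^{-1/2})$.
\end{lemma}

\begin{proof}
Set $\tau=1/L$ and let $T\geq2$. Attach to the edges independent stationary Brownian motions $U_e(t)$ with generator $\Delta$, for $t\in[-T,T+\tau]$. Let $\EE_T$ be the expectation after weighting their law by $\exp(-\int\sum_\Box v(U_\Box(t))\,dt)$ and normalizing. When $T\to\infty$, the function $e^{-TH}1$ converges in $L^2$ to a positive multiple of $\Psi$. So the Feynman--Kac formula gives
\begin{equation}\label{FK}
\langle\Phi,e^{-\tau H}\Phi\rangle=\lim_{T\to\infty}\EE_T\big\langle\pi(h(0))u,\pi(h(\tau))u\big\rangle.
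\end{equation}

Let $\mathcal F$ be generated by the whole trajectories of the edges outside the path, and by those of the edges of the path up to time $0$. No plaquette contains two edges of the path. So, given $\mathcal F$, the trajectories of these $L$ edges after time $0$ are independent. Each of them is a Brownian motion $U(t)$ weighted by $\exp(-\int_0^{T+\tau}q_t(U(t))\,dt)$, where $|q_t|\leq q_*=2d\|v\|_\infty$.

Fix one of these edges. Let $\beta_t(x)$ be the expectation of $\exp(-\int_t^{T+\tau}q_r(U(r))\,dr)$ for an unweighted Brownian motion with $U(t)=x$. The ratio $\beta_t/e^{r\Delta}\beta_{t+r}$ lies between $e^{-rq_*}$ and $e^{rq_*}$, and $p_r$ is bounded above and below for $r\in[1,2]$. Hence, for $t\in[\tau,\tau+1]$, the function $\beta_t$ lies between two positive constant multiples of $\int_G\beta_{\tau+2}$. We combine this with Duhamel's formula
$$\beta_\tau=e^\Delta\beta_{\tau+1}-\int_0^1e^{r\Delta}(q_{\tau+r}\beta_{\tau+r})\,dr$$
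and with the gradient bound $\|\nabla e^{r\Delta}f\|_\infty=O(r^{-1/2})\|f\|_\infty$. It follows that $\log\beta_\tau$ has Lipschitz constant $O(1)$, uniformly in $T$ and in the conditioning.

The conditional density of the increment $g=U(0)^{-1}U(\tau)$ is proportional to $p_\tau(g)\,e^{O(\tau)}\beta_\tau(U(0)g)$. By \eqref{moments}, it can be written as $p_\tau(g)(1+\omega(g))$, where $\omega$ is real,
$$\omega(g)=O(|g|+\sqrt\tau)\qquad\text{and}\qquad\int_G\omega\,p_\tau=0.$$
Consequently,
$$M=\EE_T[\pi(g)\,|\,\mathcal F]=e^{-c\tau}+B,\qquad B=\int_G(\pi(g)-1)\,\omega(g)\,p_\tau(g)\,dg.$$
Now $\pi(g)-1=O(|g|)$, whereas unitarity gives $\pi(g)+\pi(g)^*-2=O(|g|^2)$. Using \eqref{moments} again, we find $B=O(\tau)$ and $B+B^*=O(\tau^{3/2})$. Expanding $M^*M$ yields $\|M\|\leq e^{-c\tau}+O(\tau^{3/2})$.

Let $M_j$ be this matrix for the $j$-th edge. By conditional independence,
$$\EE_T[\pi(h(\tau))\,|\,\mathcal F]=\pi(U_1(0))M_1\cdots\pi(U_L(0))M_L.$$
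Its norm is at most $(e^{-c\tau}+O(\tau^{3/2}))^L=e^{-c}+O(L^{-1/2})$. Inserting this in \eqref{FK} proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{string}]
Let $X\geq0$ be a random variable whose law is the spectral measure of $H/L$ in the state $\Phi$. For smooth $f$, integration by parts gives $\langle f\Psi,H(f\Psi)\rangle=\int|\nabla f|^2\Psi^2$. For $f=\pi(h)u$, each of the $L$ edges contributes exactly $c$ to $|\nabla f|^2$. Hence $\EE X=c$, and Lemma \ref{laplace} reads
$$\EE\big[e^{-X}-e^{-c}+e^{-c}(X-c)\big]=O(L^{-1/2}).$$
By strict convexity of the exponential, the quantity in brackets is at least a positive constant times $\min(1,(X-c)^2)$. Therefore
$$\|e^{-isH/L}\Phi-e^{-isc}\Phi\|^2=\EE|e^{-isX}-e^{-isc}|^2=O(L^{-1/2}).\qedhere$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{KS}]
Start from a quantum circuit and take the $S_j$ and $s_j$ of \eqref{compiled}. Choose $\Lambda$ so that it contains a straight path of $L$ edges issued from the origin, with holonomy $h$. At step $j$, let the strands of $S_j$ jump along this path, wait for a time $s_j/L$ and jump back. The effect of this step is the unitary operator
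$$\rho_{S_j}(h)^{-1}\,e^{-is_jH/L}\,\rho_{S_j}(h).$$
Since $S_j$ has at most eight strands, the irreducible components of $\rho_{S_j}$ belong to a fixed finite list. Apply Proposition \ref{string} to each term of an orthogonal decomposition of $V_R$ under $\rho_{S_j}$. For every unit vector $u\in V_R$, the step sends $\Psi\otimes u$ within $O(L^{-1/4})$ of $\Psi\otimes e^{-is_jC_{S_j}}u$.

By unitarity, $Z$ differs from the first term of \eqref{compiled} by $O(mL^{-1/4})$. This is at most $0.05$ for some $L=O(m^4)$. The history then has polynomial size, and its amplitude is within $0.1$ of that of the circuit.
\end{proof}

\end{document}
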